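\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\zz}{\mathbf z}
\newcommand{\mm}{\mathbf m}
\newcommand{\bg}{\mathbf g}
\newcommand{\n}{\mathbf n}
\newcommand{\A}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\der}[1]{\frac{\mathrm d}{\mathrm d #1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Uniqueness for the nonlocal AGG model]{Well-posedness in the energy class for the two-dimensional Abels--Garcke--Gr\"un model with nonlocal free energy}
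\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal Abels--Garcke--Gr\"un system, with unmatched densities and viscosities and constant mobility, in a bounded planar domain. Uniqueness was known for strong solutions whose initial concentration is strictly separated from the pure phases. For the logarithmic potential, we prove that every finite energy datum generates exactly one weak solution, which depends continuously on the datum. The initial velocity is only square integrable, and the initial concentration may be discontinuous and may take only the values $\pm1$. For a general singular potential $F$ the same holds if $F'(\phi_0)\in H^1(\Omega)$. In particular, strong solutions are unique without any separation hypothesis. The main tools are a scale-invariant Harnack inequality for the convective nonlocal Cahn--Hilliard equation and a duality argument in which the difference of the chemical potentials is never estimated.
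\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

The Abels--Garcke--Gr\"un (AGG) model \cite{AGG} is a diffuse interface description of two viscous incompressible fluids with different densities. It reduces to Model H when the densities agree. With the nonlocal free energy of Giacomin and Lebowitz \cite{GL}, the velocity $\uu$, the pressure $\Pi$ and the concentration $\phi$ solve
\begin{equation}\label{sys}
\begin{cases}
\partial_t(\rho(\phi)\uu)+\dv(\uu\otimes\mm)-\dv(\nu(\phi)D\uu)+\nabla\Pi=\mu\nabla\phi,\qquad \dv\uu=0,\\
\partial_t\phi+\uu\cdot\nabla\phi=\Delta\mu,\qquad \mu=F'(\phi)-J*\phi
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$, with
\begin{equation}\label{bc}
\uu=\mathbf 0,\quad \partial_\n\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad (\uu,\phi)|_{t=0}=(\uu_0,\phi_0).
\end{equation}
Here $D\uu$ is the symmetric gradient and $J*\phi=\int_\Omega J(\cdot-y)\phi(y)\dd y$. Given the densities $\rho_1,\rho_2>0$ of the two fluids, the density and the mass flux of the mixture are
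\[
\rho(\phi)=\frac{\rho_1+\rho_2}{2}+\beta\phi,\qquad \mm=\rho(\phi)\uu-\beta\nabla\mu,\qquad \beta=\frac{\rho_1-\rho_2}{2}.
\]
Thus $\partial_t\rho(\phi)+\dv\mm=0$. The potential of main physical interest is the mixing entropy
\begin{equation}\label{log}
F(s)=\frac\alpha2\big((1+s)\log(1+s)+(1-s)\log(1-s)\big),\qquad \alpha>0 .
\end{equation}

Weak solutions were constructed by Frigeri \cite{Fr}. For matched densities and constant viscosity, they are unique in two dimensions \cite{FGG,GGG}. The closest work to ours is that of Gal, Giorgini, Grasselli and Poiatti \cite{GGGP}. In two dimensions they obtained a global strong solution for $\uu_0\in H^1_{0,\sigma}(\Omega)$ and $F'(\phi_0)\in H^1(\Omega)$. They proved that it is unique among strong solutions if $\|\phi_0\|_{L^\infty}<1$ or if $\rho_1=\rho_2$. They also showed that weak solutions become strong for $t>0$, and left weak and weak-strong uniqueness open. Chan and Lam \cite{CL} have extended this strong theory to micropolar fluids. We know of no uniqueness result for \eqref{sys} with $\rho_1\ne\rho_2$ that dispenses with initial separation.

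The purpose of this paper is to prove uniqueness in the energy class. We keep the assumptions of \cite{GGGP}, the mobility being already set to one in \eqref{sys}.
\begin{itemize}
\item[$(H_1)$] $\Omega\subset\R^2$ is a bounded domain of class $C^2$.
\item[$(H_2)$] $\nu\in W^{1,\infty}(\R)$ and $0<\nu_*\le\nu\le\nu^*$.
\item[$(H_3)$] $J\in W^{1,1}(\R^2)$ is even.
\item[$(H_4)$] $F\in C([-1,1])\cap C^2(-1,1)$, $F(0)=F'(0)=0$, $F''\ge\alpha>0$, and $F'(s)\to\pm\infty$ as $s\to\pm1$.
\item[$(H_5)$] $F''$ is even and non-decreasing near $1$, $F''\le Ce^{C|F'|^\gamma}$ for some $\gamma\in[1,2)$, and $\delta^{4/p}F''(1-2\delta)\to\infty$ as $\delta\to0^+$ for some $p\in[2,\infty)$.
\end{itemize}
The potential \eqref{log} satisfies $(H_4)$--$(H_5)$. The data of finite energy form the set
\[
\mathcal X=\big\{(\uu_0,\phi_0)\in L^2_\sigma(\Omega)\times L^\infty(\Omega):\ |\phi_0|\le1,\ |\overline{\phi_0}|<1\big\},
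\]
where the bar denotes the mean value. The energy is
\[
E(\uu,\phi)=\int_\Omega\tfrac12\rho(\phi)|\uu|^2+F(\phi)-\tfrac12(J*\phi)\phi\dd x .
\]
As in \cite[Theorem 1.2]{GGGP}, a \emph{weak solution} on $[0,T]$ is a pair with
\[
\uu\in C_{\rm w}([0,T];L^2_\sigma)\cap L^2(0,T;H^1_{0,\sigma}),\qquad \phi,\mu\in L^2(0,T;H^1),\qquad |\phi|<1\ \text{a.e.},
\]
which attains the initial data and satisfies the two evolution equations tested against $H^2_{0,\sigma}(\Omega)$ and $H^1(\Omega)$, respectively. It is also required that
\begin{equation}\label{EI}
E(\uu(t),\phi(t))+\int_s^t\!\!\int_\Omega\nu(\phi)|D\uu|^2+|\nabla\mu|^2\le E(\uu(s),\phi(s))\qquad\forall\,t\in[s,T],
\end{equation}
for $s=0$ and for almost every $s>0$. Every datum in $\mathcal X$ has a global weak solution \cite{Fr,GGGP}. Our main result is the following.

\begin{theorem}\label{T1}
Let $(H_1)$--$(H_5)$ hold and let $(\uu_0,\phi_0)\in\mathcal X$. Assume one of the following conditions:
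\begin{itemize}
\item[(a)] $F$ is the logarithmic potential \eqref{log};
\item[(b)] $F'(\phi_0)\in H^1(\Omega)$.
\end{itemize}
Then, for every $T>0$, problem \eqref{sys}--\eqref{bc} has exactly one weak solution on $[0,T]$. It belongs to $C([0,T];L^2_\sigma\times L^2)$, satisfies \eqref{EI} with equality for all $0\le s\le t\le T$, and
\begin{equation}\label{wreg}
\sup_{0<t\le T}t\|\nabla\uu(t)\|_{L^2}^2+\int_0^Tt\big(\|\partial_t\uu\|_{L^2}^2+\|\uu\|_{H^2}^2\big)\dd t<\infty .
\end{equation}
\end{theorem}

\begin{remark}
Case (b) contains all the data of \cite[Theorem 1.4]{GGGP}. Hence the strong solution constructed there is always unique, even among weak solutions. Case (a) places no restriction on the datum. It allows, for instance, $\phi_0=2\mathbf 1_S-1$ for any measurable $S\subset\Omega$ with $0<|S|<|\Omega|$. The ratios of the densities and of the viscosities are arbitrary in both cases. For potentials other than \eqref{log}, we do not know whether (b) can be dropped.
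\end{remark}

The second result completes the well-posedness. In case (a) it shows that \eqref{sys}--\eqref{bc} generates a continuous semiflow on the whole of $\mathcal X$.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $(\uu_0^n,\phi_0^n)\in\mathcal X$ converge to $(\uu_0,\phi_0)$ in $L^2_\sigma\times L^2$. Then any corresponding weak solutions converge to $(\uu,\phi)$ in $C([0,T];L^2_\sigma\times L^2)$.
\end{theorem}

Case (a) rests on the following description of the initial layer.

\begin{theorem}\label{T3}
Let $(H_1)$--$(H_3)$ hold, let $F$ be given by \eqref{log}, and let $(\uu,\phi)$ be a weak solution with datum in $\mathcal X$. There are $q>2$ and $c,C,T_0>0$ such that, for all $t\in(0,T_0]$ and $x\in\Omega$,
\begin{equation}\label{harn}
\osc_{\Omega\cap B(x,c\sqrt t)}\mu(t)\le C,\qquad \int_{\Omega\cap B(x,c\sqrt t)}|\nabla\mu(t)|^q\le C\,t^{1-q/2}.
\end{equation}
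Moreover, on $\Omega\cap B(x,c\sqrt t)$ we have $\sup(1\pm\phi(t))\le C\inf(1\pm\phi(t))$.
\end{theorem}

Let us describe the two main ideas. In \cite{GGGP}, separation is used to bound the difference $\mu_1-\mu_2$, which enters through the flux $\mm$. We note instead that the gradient part of $\mm_1-\mm_2$ is the time derivative of $\beta\nabla(-\Delta)^{-1}(\phi_1-\phi_2)$. We test with the solution of an adjoint problem and integrate by parts in time. The worst resulting term cancels against the one coming from the difference of the densities; see \eqref{null}. Time-weighted estimates and duality are familiar from the inhomogeneous Navier--Stokes equations \cite{Da,HSWZ}, where there is no diffusive flux and the viscosity is constant. The use of weak norms to treat a variable viscosity follows \cite{GMT,GGGP}.

This argument needs $\nabla\mu$ to be locally of size $t^{-1/2}$, uniformly in space, and energy estimates do not give this. Near a pure phase, $v=(1\mp\phi)/2$ essentially solves $\partial_tv=\Delta\log v$. The local estimates of \cite{DGL} for this equation presuppose integrability of $\log v$, which is the quantity we need to control. We use a global argument with two thresholds. A lump of $v$ loses mass at a rate of at most about $4\pi$, which is the rate of the maximal solutions in the plane \cite{VER}. On the other hand, a lump that loses mass at a rate of at most $5\pi$ cannot concentrate. The gap between these numbers yields Theorem \ref{T3}.

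\section{Mathematical setting}

We write $\|\cdot\|_p$ for the $L^p$ norm in space, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ product. The spaces $L^2_\sigma$ and $H^1_{0,\sigma}$ are the usual solenoidal spaces, and $H^2_{0,\sigma}=H^2\cap H^1_{0,\sigma}$. The Leray projector is $\mathbb P$, and the Stokes operator $\A=-\mathbb P\Delta$ satisfies $\|\zz\|_{H^2}\le C\|\A\zz\|$. The inverse of the Neumann operator $-\Delta$ on functions of zero mean is $\mathcal N$. We set $\rho_*=\min\{\rho_1,\rho_2\}$.

We use the classical inequalities
\begin{gather}
\|g\|_4^2+\|g\|_{L^2(\partial\Omega)}^2\le C\|g\|\|g\|_{H^1},\qquad \|g\|_\infty^2\le C\|g\|\|g\|_{H^2},\label{lady}\\
\|X\|_{H^1}\le C(\|\dv X\|+\|\curl X\|+\|X\|)\qquad\text{if } X\in H^1,\ X\cdot\n=0 \text{ on }\partial\Omega.\label{gaff}
\end{gather}
By \cite{CLMS}, the scalar product of a solenoidal $L^2(\R^2)$ field and an $L^2(\R^2)$ gradient is bounded in the Hardy space by the product of their norms. Extension by zero and the embedding $\dot H^1(\R^2)\subset BMO$ therefore give
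\begin{equation}\label{clms}
|((\sigma\cdot\nabla)\uu,\zz)|\le C\|\sigma\|\|\nabla\uu\|\|\nabla\zz\|\qquad\forall\,\sigma\in L^2_\sigma,\ \ \uu,\zz\in H^1_0 .
\end{equation}

The next statement is contained in \cite[Theorems 1.6 and 4.1]{GGGP}. We need $(H_5)$ only in order to quote these results and the existence theorem.

\begin{proposition}\label{known}
Let $(H_1)$--$(H_5)$ hold. Every weak solution extends to $[0,\infty)$ and has the following properties, for all $0<\tau<T$.
\begin{itemize}
\item[(i)] On $[\tau,T]$ the equations hold almost everywhere, \eqref{EI} is an equality, $\sup_{[\tau,T]}\|\phi\|_\infty<1$, and $\uu,\mu\in H^1(\tau,T;L^2)\cap L^2(\tau,T;H^2)$, $\phi\in H^1(\tau,T;L^2)\cap L^\infty(\tau,T;H^1)$.
\item[(ii)] $\phi\in C([0,T];L^2)$ has constant mean. If $s\ge0$ and $F'(\phi(s))\in H^1(\Omega)$, then for $s<t\le T$
\begin{equation}\label{muH1}
\sup_{(s,t)}\|\nabla\mu\|^2+\int_s^t\|\nabla\mu\|_{H^1}^2\le C\Big(\|\nabla\mu(s)\|^2+\int_s^t\|\uu\|^2+\|\nabla\mu\|^2\Big),
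\end{equation}
where $C$ depends only on $\Omega,\alpha,J$ and $\|\uu\|_{L^4(0,T;L^4)}$.
\end{itemize}
\end{proposition}

By (ii) and \eqref{EI} with $s=0$, we have $\limsup_{t\to0}\int\rho(\phi(t))|\uu(t)|^2\le\int\rho(\phi_0)|\uu_0|^2$. Since $\uu$ is weakly continuous, $\uu(t)\to\uu_0$ strongly in $L^2$. Thus every weak solution lies in $C([0,T];L^2_\sigma\times L^2)$ and satisfies the energy equality on $[0,T]$.

\section{A splitting of the pressure in the Stokes problem}

The following lemma is a version with a free length scale of the pressure estimates in \cite[Lemma B.2]{GMT} and \cite[Lemma 3.1]{GGGP}.

\begin{lemma}\label{press}
Let $\zz\in H^2_{0,\sigma}$ and write $\A\zz=-\Delta\zz+\nabla P$. For every $K\ge1$ there is $P_K\in H^1(\Omega)$ such that
\[
\|\nabla P_K\|^2+K\|P-P_K\|^2\le C(\Omega)K^{1/2}\|\nabla\zz\|\|\A\zz\| .
\]
\end{lemma}

\begin{proof}
Solve $-\Delta P_K=K(P-P_K)$ with $\partial_\n P_K=0$, and call $S^2$ the left-hand side above. Testing with $P-P_K$ gives $S^2=(\nabla P,\nabla P_K)=(\Delta\zz,\nabla P_K)$. Since $\Delta\zz=\nabla^\perp\curl\zz$, this is, up to sign, the boundary integral of $\curl\zz$ times the tangential derivative of $P_K$. Moreover $\|\nabla P_K\|_{H^1}\le C\|\Delta P_K\|\le CK^{1/2}S$. The trace inequality in \eqref{lady} now yields $S^2\le C(\|\nabla\zz\|\|\A\zz\|)^{1/2}K^{1/4}S$.
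\end{proof}

\section{Proof of Theorem \ref{T3}: Harnack inequality for the concentration}

\noindent\textbf{Rescaling.}
Fix a small $t>0$ and let $\lambda=(\alpha t/8)^{1/2}\le 1$ and $O=\lambda^{-1}\Omega$. For $(x,s)\in O\times[-1,0]$ define
\[
v=\frac{1-\phi}2,\qquad f=-\frac2\alpha\mu,\qquad j=-\frac2\alpha J*\phi,\qquad U=\frac{4\lambda}\alpha\uu,
\]
where the right-hand sides are evaluated at $(\lambda x,t+st/2)$. Write $\dot g=\partial_sg+U\cdot\nabla g$ and $r=\partial_sj+U\cdot\nabla j$. Then
\begin{equation}\label{eqv}
\dot v=\Delta f,\qquad f+j=\log\frac v{1-v},\qquad \nabla f=\frac{\nabla v}{v(1-v)}-\nabla j,\qquad \partial_\n f=0 .
\end{equation}
These relations are invariant under $(v,f,j)\mapsto(1-v,-f,-j)$. Hence everything proved for $v$ also holds for $1-v$. We claim that
\begin{equation}\label{small}
|j|+|\nabla j|+\sup_s\|U\|\le C,\qquad \delta_t:=\|U\|_{L^4(O\times(-1,0))}+\|r\|_{L^4(O\times(-1,0))}\xrightarrow[t\to0]{}0 .
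\end{equation}
The bounds on $j$ follow from $(H_3)$, and both norms of $U$ are scale invariant. To treat $r$, let $d_t=\int_0^t\|\uu\|^2+\|\nabla\mu\|^2$. Apply \eqref{muH1} from a time in $(t/4,t/2)$ at which $\|\nabla\mu\|^2\le4d_t/t$. This gives $\int_{t/2}^t\|\nabla\mu\|_4^4\le Cd_t^2t^{-2}$. Since $\partial_t(J*\phi)=\sum_i\partial_iJ*(\partial_i\mu-\phi u_i)$, we obtain
\[
\iint|r|^4\le Ct^2\int_{t/2}^t\big(\|\nabla\mu\|_4^4+\|\uu\|_4^4\big)\le C(d_t^2+t^2)\to0 .
\]

In the rest of this section, integrals are over $O$ unless otherwise indicated, and constants are independent of $t$ and of the balls considered. We decrease the upper bound on $t$ finitely many times, and we assume $\delta_t\le1$. Proposition \ref{known}(i) justifies the computations; in particular $v$ stays qualitatively away from $0$ and $1$. By scaling, the $L^4$ inequality in \eqref{lady}, inequality \eqref{gaff} and the embedding $W^{1,1}\subset L^2$ hold in $O$ with uniform constants.

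\medskip\noindent\textbf{Admissible balls.}
We call $B$ \emph{admissible}, with centre $y$, in the following two cases:
\begin{itemize}
\item $B=B(y,1)\subset O$, and then $\Lambda_B=5\pi$;
\item $B=B(y,16)\cap O$ with $y\in\partial O$, and then $\Lambda_B=5\pi/2$.
\end{itemize}
The set $aB$ is obtained by multiplying the radius by $a$. For every $x\in O$ there is an admissible $B$ with $|x-y|<1$ and $B(x,1/8)\cap O\subset\frac18B$. For small $t$,
\begin{equation}\label{gap}
|B|\ge\pi,\qquad \Lambda_B-\tfrac92|B(y,1)\cap O|\ge\tfrac34 .
\end{equation}
Indeed, the last difference equals $\pi/2$ in the first case and tends to $\pi/4$ in the second.

\begin{lemma}\label{geo}
Let $t$ be small and let $B$ be admissible with centre $y$.
\begin{itemize}
\item[(i)] If $g\in H^1(O)$ vanishes outside $B$, then $\Lambda_B\|g\|_4^4\le3\|g\|^2\|\nabla g\|^2$.
\item[(ii)] There is $\Psi\in H^2(O)$ with $\partial_\n\Psi=0$, $\Delta\Psi\le4\cdot\mathbf 1_{B(y,1)}$, $\|\nabla\Psi\|_6+\|\nabla\Psi\|_{12}\le C$ and
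\[
2\log(1+|x-y|)-C\le\Psi(x)\le4\log(1+|x-y|)+C .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) In $\R^2$, Beckner's sharp Hausdorff--Young inequality \cite{Be} gives $\|g\|_4^4\le\frac{16}{27}\|\hat g\|_{4/3}^4$, where $\hat g(k)=\int e^{-2\pi ix\cdot k}g\dd x$. Since $\int(a+4\pi^2|k|^2)^{-2}\dd k=(4\pi a)^{-1}$, H\"older's inequality gives $\|\hat g\|_{4/3}^4\le(4\pi a)^{-1}(a\|g\|^2+\|\nabla g\|^2)^2$. Optimizing in $a>0$, we find
\[
\|g\|_4^4\le\frac{16}{27\pi}\|g\|^2\|\nabla g\|^2 .
\]
By reflection, this holds in a half-plane with twice the constant. In both cases the constant times $\Lambda_B$ equals $80/27<3$. Flattening $\partial O$ near $y$ costs only a factor $1+O(\lambda)$.

(ii) Let $\ell(x)=|x|^2-1$ for $|x|\le1$ and $\ell(x)=2\log|x|$ otherwise, so that $\Delta\ell=4\cdot\mathbf 1_{B(0,1)}$. Let $d=\operatorname{dist}(y,\partial O)$, and fix $d_0>0$ such that $\Omega$ has interior and exterior tangent balls of radius $2d_0$. Note that $|(x-p)\cdot\n(x)|\le C\lambda|x-p|^2$ for $x,p\in\partial O$.

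If $d=0$ or $d\ge d_0/\lambda$, put $\Psi_0=\ell(\cdot-y)$; then $|\partial_\n\Psi_0|\le C\lambda$. Otherwise $1\le d<d_0/\lambda$. Write $y=p-d\,\n(p)$ with $p\in\partial O$, let $y^*=p+d\,\n(p)$, and put
\[
\Psi_0(x)=\ell(x-y)+2\log\frac{|x-y^*|}{2d}.
\]
In $O$ the added term is harmonic and lies between $-2\log2$ and $2\log(1+|x-y|)$. For $x\in\partial O$, both $|x-y|$ and $|x-y^*|$ are at least $\max\{d,|x-p|/2\}$, and their squares differ by at most $C\lambda d|x-p|^2$. Therefore
\[
\tfrac12\partial_\n\Psi_0=(x-p)\cdot\n(x)\Big(\frac1{|x-y|^2}+\frac1{|x-y^*|^2}\Big)+d\,\n(p)\cdot\n(x)\Big(\frac1{|x-y|^2}-\frac1{|x-y^*|^2}\Big)
\]
is again bounded by $C\lambda$.

In all cases, let $\Psi_1$ have zero mean, constant Laplacian and $\partial_\n\Psi_1=-\partial_\n\Psi_0$. Scaled back to $\Omega$, this is a Neumann problem with uniformly bounded data, so $|\Psi_1|\le C$. Thus $\Psi=\Psi_0+\Psi_1$ has the stated growth, and $\Delta\Psi$ equals $4\cdot\mathbf 1_{B(y,1)}$ minus its mean. The gradient bounds follow from the scale-invariant Neumann estimate $\|\nabla\Psi\|_{2b/(2-b)}\le C_b\|\Delta\Psi\|_b$, $1<b<2$.
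\end{proof}

\medskip\noindent\textbf{The lower bound.}
The logarithmic time variable in the next proof is borrowed from the expansion of positivity for singular equations \cite{DGV}.

\begin{lemma}\label{lower}
Given $M>0$, there is $c_M>0$ such that the following holds for $t$ small, depending on $M$. Let $B$ be admissible with centre $y$, let $-1\le s_0<s_0+\eps\le0$, and assume
\[
\int_Bv(s_0)\ge\Lambda_B\eps,\qquad \|v(s_0)\|_{L^2(B)}\le M\eps .
\]
Then $v(x,s)\ge c_M\,\eps\,(1+|x-y|)^{-9/2}$ in $O\times[s_0+\eps/2,s_0+\eps]$.
\end{lemma}

\begin{proof}
Let $\psi=-\frac98\Psi$, $\omega=e^\psi$ and $R_0=|U||\nabla\Psi|+|r|$. By Lemma \ref{geo} and H\"older's inequality,
\begin{equation}\label{om}
c(1+|x-y|)^{-9/2}\le\omega\le C(1+|x-y|)^{-9/4},\qquad -\Delta\psi\le\tfrac92\mathbf 1_{B(y,1)},\qquad \iint\omega R_0^3\le C\delta_t^3 .
\end{equation}

\emph{Step 1: part of the mass survives.}
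Let $X=N_1\eps\omega e^j$ and $\tilde b=X/(1+X)$, with $N_1$ to be chosen. For $0\le v\le1$ one has $(v-\tilde b)_+\le v^2/X$. Hence $\int_B(v-\tilde b)_+\le CM^2\eps/N_1$ at time $s_0$. We fix $N_1=N_1(M)$ so that this is at most $\eps/4$.

The set $\{v<\tilde b\}$ equals $\{g>0\}$, where $g=\log(N_1\eps)+\psi-f$. Since $\partial_\n g=0$, Kato's inequality gives $\int_{\{g>0\}}\Delta g\le0$. Consequently
\[
\der s\int\min\{v,\tilde b\}\ge\int_{\{g>0\}}\Delta f-\int X|U\cdot\nabla\psi+r|\ge-\tfrac92|B(y,1)\cap O|-CN_1\eps\int\omega R_0 .
\]
By \eqref{gap} and \eqref{om}, if $N_1\delta_t$ is small then $\int\min\{v,\tilde b\}\ge\eps/4$ on $[s_0,s_0+\eps]$.

From now on constants may depend on $M$. We have $\tilde b\le C\eps\omega$, and $\omega$ has uniformly integrable tails. Hence there are $L,c_1>0$ such that
\begin{equation}\label{pos}
|\{v(s)\ge c_1\eps\}\cap B(y,L)|\ge c_1\qquad\forall\,s\in[s_0,s_0+\eps].
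\end{equation}
If $z\in H^1(O)$ vanishes on such a set, then
\begin{equation}\label{poin}
\int\omega z^2+\Big(\int\omega z^8\Big)^{1/4}\le C_P\|\nabla z\|^2 .
\end{equation}
To see this, extend $z$ to $\R^2$ with Dirichlet integral at most $C\|\nabla z\|^2$; this is a scale-invariant operation. By the Poincar\'e--Sobolev inequality on discs, the mean of $z^8$ over $B(y,2^nL)$ is at most $C(n+1)^8\|\nabla z\|^8$. Now sum over dyadic annuli, using \eqref{om}.

\emph{Step 2: comparison with a decreasing profile.}
Fix $s_1\in[s_0+\eps/2,s_0+\eps]$. We shall choose constants $N$, $c_2\le1/2$ and $\Theta>2$, in this order. Set
\[
h=s_1+c_2\eps e^{-\Theta}-s=c_2\eps e^{-\theta}.
\]
As the new time $\theta$ runs over $[0,\Theta]$, the time $s$ stays in $[s_0,s_1]$ and ends at $s_1$, and $\mathrm ds=h\dd\theta$. For $k\in[0,2]$ let
\[
b_k=Nh\,\omega e^{j-k},\qquad z_k=\big(\log(b_k/v)\big)_+,\qquad e_k=(b_k-v)_+-vz_k=b_k\big(1-(1+z_k)e^{-z_k}\big).
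\]
Given $N$, we take $c_2$ so small that $b_0\le\min\{c_1\eps,1/2\}$. By \eqref{pos}, inequality \eqref{poin} then applies to $z_k$.

Dropping the index $k$, we have
\[
\dot e=-z\Delta f+(b-v)_+\big(-h^{-1}+U\cdot\nabla\psi+r\big),\qquad (b-v)_+=e+bz\exp(-z),
\]
and, on $\{z>0\}$,
\[
\nabla f=-\frac{\nabla z}{1-v}+\nabla\psi+\frac v{1-v}\nabla(\psi+j),\qquad \frac{v}{1-v}\le 2b .
\]
Let $Y_k=h^{-1}\int e_k$ and $R=hR_0+h^2(1+|\nabla\Psi|^2)$. We integrate over $O$ and use Young's inequality together with $\int\nabla\psi\cdot\nabla z=-\int z\Delta\psi\le C_1\int\omega z$. This gives
\[
\frac{\mathrm dY_k}{\mathrm d\theta}+\frac12\|\nabla z_k\|^2+c_3N\int\omega z_ke^{-z_k}\le C_1\int\omega z_k+C(N)\int_{\{z_k>0\}}\omega R,
\]
with $c_3$ and $C_1$ independent of $N$. Fix $N$ so that $C_1z\le c_3Nze^{-z}+z^2/(4C_P)$ for all $z\ge0$. By \eqref{poin},
\begin{equation}\label{DG}
\frac{\mathrm dY_k}{\mathrm d\theta}+\frac14\|\nabla z_k\|^2\le C\int_{\{z_k>0\}}\omega R .
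\end{equation}
Here $Y_k$ is comparable to $\int\omega\min\{z_k,1\}^2$. Moreover, $\int_{\theta'}^\Theta\!\int\omega R^3\dd\theta\le Ce^{-2\theta'}$ by \eqref{om} and Lemma \ref{geo}. No constant depends on $\Theta$. Since $Y_0(0)\le C$ and $Y_0\le C\|\nabla z_0\|^2$, we deduce that $Y_0(\theta)\le Ce^{-c\theta}$.

\emph{Step 3: De Giorgi iteration.}
Let
\[
k_n=2-2^{-n},\qquad \theta_n=\Theta-1-2^{-n},\qquad a_n=\int_{\theta_n}^\Theta\int_{\{z_0>k_n\}}\omega\dd x\dd\theta .
\]
By Step 2, $a_0\le Ce^{-c\Theta}$. At some time in $(\theta_n,\theta_{n+1})$ we have $Y_{k_n}\le C2^na_n$. Integrating \eqref{DG} from that time gives
\[
\sup_{(\theta_{n+1},\Theta)}Y_{k_n}+\int_{\theta_{n+1}}^\Theta\|\nabla z_{k_n}\|^2\dd\theta\le C2^na_n^{2/3}.
\]
For $\zeta=\min\{z_{k_n},1\}$ we have
\[
\int\omega\zeta^{7/2}\le\Big(\int\omega\zeta^2\Big)^{3/4}\Big(\int\omega\zeta^8\Big)^{1/4}\le CY_{k_n}^{3/4}\|\nabla z_{k_n}\|^2 .
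\]
Since $\zeta\ge2^{-n-1}$ on $\{z_0>k_{n+1}\}$, it follows that $a_{n+1}\le C^{n+1}a_n^{7/6}$. If $\Theta$ is a large enough constant, then $a_n\to0$. Hence $z_0\le2$ for $\theta\in(\Theta-1,\Theta)$, and by continuity for $\theta=\Theta$. This means $v(s_1)\ge c\eps\omega$.
\end{proof}

\medskip\noindent\textbf{The upper bound.}
To an admissible ball we attach the intrinsic time
\[
\eps(B)=\max\Big\{h\in(0,\tfrac1{10}]:\ \int_Bv(-h)\ge\Lambda_Bh\Big\}.
\]
It is well defined because $s\mapsto\int_Bv(s)$ is continuous and positive. Let $\eps'(B)$ be the same quantity for $1-v$. Since $|B|\ge\pi\ge2\Lambda_B/10$,
\begin{equation}\label{dich}
\max\{\eps(B),\eps'(B)\}=\tfrac1{10}.
\end{equation}

\begin{lemma}\label{upper}
For small $t$ and admissible $B$, with $\eps=\eps(B)$,
\[
\|v(s)\|_{L^2(\frac12B)}\le C\max\{|s|,\eps\}\quad\forall\,s\in[-\tfrac1{10},0],\qquad v\le C\eps\quad\text{in }\tfrac14B\times[-\tfrac\eps2,0].
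\]
\end{lemma}

\begin{proof}
As $v\le1$, we may assume $\eps<1/20$ and $s>-1/20$. By \eqref{dich}, Lemma \ref{lower} applies to $1-v$ on $[-1/10,0]$ with $M=300$. Thus $1-v\ge c$ in $B\times[-1/20,0]$.

Let $p\ge2$, and let $0\le\eta\le1$ be Lipschitz and vanish in $O\setminus B$. Test \eqref{eqv} with $p\eta^2v^{p-1}$. Since $1\le(1-v)^{-1}\le C$ and $|\nabla j|\le C$, Young's inequality gives
\begin{equation}\label{Lp}
\der s\int\eta^2v^p+\frac{99}{100}p(p-1)\int\eta^2v^{p-3}|\nabla v|^2\le Cp^2\int(\eta^2+|\nabla\eta|^2)v^{p-1}+2\int\eta|\dot\eta|v^p .
\end{equation}

\emph{Step 1: no concentration before the time $-\eps$.}
Let $\frac12\le a<a'\le1$. Take $\eta=\eta(x)$ equal to $1$ on $aB$ and to $0$ outside $a'B$, with $|\nabla\eta|\le C/(a'-a)$. Let $p=2$ and $Y=\int\eta^2v^2$. Because $v\le1$ and $\|U\|\le C$, the last term of \eqref{Lp} is at most $C(a'-a)^{-1}Y^{1/2}$. The dissipation equals
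\[
7.92\int\eta^2|\nabla\sqrt v|^2\ge7.8\,\|\nabla(\eta\sqrt v)\|^2-C\int|\nabla\eta|^2v .
\]
For $h=-s\ge\eps$ we have $\int_Bv\le\Lambda_Bh$. Lemma \ref{geo}(i) then gives $\|\nabla(\eta\sqrt v)\|^2\ge(3h)^{-1}\int_{aB}v^2$. Hence
\[
\frac{\mathrm dY}{\mathrm ds}+\frac{2.6}h\int_{aB}v^2\le\frac{0.1}hY+\frac{Ch}{(a'-a)^2}.
\]
Fix $h_*\in[\eps,1/20)$ and let $Z(a)=\int_{-1/20}^{-h_*}h^{-3.4}\int_{aB}v^2\dd x\dd s$. Multiplying by $h^{-2.4}$ and integrating, we find
\begin{equation}\label{hole}
h_*^{-2.4}\int_{aB}v(-h_*)^2+2.6\,Z(a)\le2.5\,Z(a')+\frac{Ch_*^{-0.4}}{(a'-a)^2}.
\end{equation}
The function $Z$ is bounded. We iterate \eqref{hole} along $a_n=1-\frac14(0.99)^n$. Since $2.5/2.6<0.99^2$, this yields $Z(3/4)\le Ch_*^{-0.4}$. One more application of \eqref{hole} gives $\|v(-h_*)\|_{L^2(\frac23B)}\le Ch_*$.

\emph{Step 2: the interval $[-\eps,0]$.}
Let $\eta$ be the square of a cutoff between $\frac12B$ and $\frac23B$, so that $|\nabla\eta|^2\le C\eta$. Then \eqref{Lp} with $p=2$ gives $Y'+\int\eta^2|\nabla v|^2/v\le CY^{1/2}$. Since $Y(-\eps)\le C\eps^2$,
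\begin{equation}\label{fw}
\sup_{[-\eps,0]}Y+\int_{-\eps}^0\!\int\eta^2\frac{|\nabla v|^2}v\le C\eps^2 .
\end{equation}
This completes the proof of the first assertion.

\emph{Step 3: Moser iteration.}
Put $V=v/\eps$ and $\tau=s/\eps\in[-1,0]$. The embedding $W^{1,1}\subset L^2$, applied to $\eta^2V^{p-1/2}$, gives
\begin{equation}\label{sob}
\int\eta^4V^{2p-1}\le C\Big(\int\eta^2V^p\Big)\int\Big(p^2\eta^2V^{p-3}|\nabla V|^2+(\eta^2+|\nabla\eta|^2)V^{p-1}\Big).
\end{equation}
Define
\[
p_n=\tfrac32+\tfrac34\big(\tfrac32\big)^n,\quad Q_n=\big(\tfrac14+2^{-n-2}\big)B\times\big(-\tfrac12-2^{-n-1},0\big),\quad A_n=1+\iint_{Q_n}V^{4p_n/3}\dd x\dd\tau .
\]
Then $4p_0/3=3$ and $4p_{n+1}/3=2p_n-1$. By \eqref{fw} and \eqref{sob} with $p=2$, we have $A_0\le C$.

In the variables $(V,\tau)$, inequality \eqref{Lp} keeps its form with $U$ replaced by $\eps U$, and $\iint|\eps U|^4\dd x\dd\tau\le1$. Take $p=p_n$ and a cutoff $\eta$ between $Q_{n+1}$ and $Q_n$. By H\"older's inequality, the time integral of the right-hand side is at most $C^{n+1}A_n^{3/4}$. Then \eqref{sob} gives $A_{n+1}\le C^{n+1}A_n^{3/2}$. Thus $\log A_n\le C(3/2)^n$, and $V\le C$ in $\frac14B\times[-\frac12,0]$.
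\end{proof}

\medskip\noindent\textbf{The Harnack inequality.}
Fix an admissible $B_0$ with centre $y_0$, and let $\eps_0=\eps(B_0)$. We use a point-picking argument. Choose an admissible $B_1$, with centre $y_1$, at which $\eps(B)e^{-|y-y_0|}$ is at least half of its supremum over all admissible balls. Let $\eps_1=\eps(B_1)$ and $D=|y_1-y_0|$. Then
\begin{equation}\label{pick}
\eps_0\le2\eps_1e^{-D},\qquad \eps(B)\le2e^{17}\eps_1\quad\text{whenever }|y-y_1|\le17 .
\end{equation}
The set $B_1$ is covered by a bounded number of sets $\frac12B$ with $|y-y_1|\le17$. Lemma \ref{upper} thus gives $\|v(-\eps_1)\|_{L^2(B_1)}\le M\eps_1$ with a fixed $M$. Also $\int_{B_1}v(-\eps_1)\ge\Lambda_{B_1}\eps_1$ by definition. By Lemma \ref{lower},
\[
v\ge c\,\eps_1(1+D)^{-9/2}\qquad\text{in }B_0\times[-\eps_1/2,0].
\]
By the definition of $\eps_0$, this forces $\eps_0\ge c\,\eps_1(1+D)^{-9/2}$. Comparing with \eqref{pick}, we obtain $D\le C$. Together with $\eps_0\le2\eps_1$ and Lemma \ref{upper}, this shows that
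\[
c\,\eps_0\le v\le C\eps_0\qquad\text{in }\tfrac14B_0\times[-\eps_0/4,0].
\]
The same holds for $1-v$ with $\eps_0'=\eps'(B_0)$. Let $\eps=\min\{\eps_0,\eps_0'\}$ and $f_0=\log(\eps_0/\eps_0')$. By \eqref{eqv} and \eqref{dich},
\begin{equation}\label{two}
c\,\eps\le v(1-v)\le C\eps,\qquad |f-f_0|\le C\qquad\text{in }\tfrac14B_0\times[-\eps/4,0].
\end{equation}
Taking $s=0$ proves the oscillation bound and the Harnack inequality of Theorem \ref{T3}, on balls of radius $\lambda/8$.

\medskip\noindent\textbf{The gradient estimate.}
In the time $\tau=s/\eps$, equation \eqref{eqv} becomes uniformly parabolic in $\frac14B_0\times[-\frac14,0]$:
\[
\partial_\tau f=a\Delta f-\eps U\cdot\nabla f-\eps r,\qquad c\le a=\frac{\eps}{v(1-v)}\le C .
\]
We conclude by a perturbation of the exponent $2$, in the spirit of Cordes and Meyers. Let $q\in(2,3]$ and $L>1$, and set
\[
\vartheta(\varrho)=\min\{\max\{\varrho,1\},L\}^{q-2},\qquad H(\varrho)=\int_0^\varrho\varrho'\vartheta(\varrho')\dd\varrho' .
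\]
Then $\varrho^2\vartheta/q\le H\le\varrho^2\vartheta/2$. Writing $\vartheta=\vartheta(|\nabla f|)$, we have $|\nabla\vartheta||\nabla f|\le(q-2)\vartheta|\nabla^2f|$. Let $\zeta$ be a cutoff between $\frac18B_0$ and $\frac14B_0$, and define
\[
Y=\int\zeta^6H(|\nabla f|),\quad \mathcal D=\int\zeta^6\vartheta|\nabla^2f|^2,\quad \mathcal P=\int\zeta^4\vartheta|\nabla f|^2,\quad \mathcal I=\int\zeta^6\vartheta|\nabla f|^4 .
\]
The constants below do not depend on $L$.

The field $X=\zeta^3\vartheta^{1/2}\nabla f$ is tangent to $\partial O$, with $\|X\|^2\le3Y$ and $\|X\|_{H^1}^2\le C(\mathcal D+\mathcal P)$. Inequality \eqref{gaff} gives
\[
\mathcal D\le C\int\zeta^6\vartheta|\Delta f|^2+C(q-2)^2\mathcal D+C\mathcal P .
\]
By mollification in time, $Y'=-\int\partial_\tau f\,\dv(\zeta^6\vartheta\nabla f)$. Therefore
\[
Y'+c\int\zeta^6\vartheta|\Delta f|^2\le C(q-2)\mathcal D+C(\mathcal D\mathcal P)^{1/2}+C(\mathcal D+\mathcal P)^{1/2}\Big(\int|\eps U|^2|X|^2+\zeta^6\vartheta|\eps r|^2\Big)^{1/2}.
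\]
The constants in these two inequalities are also independent of $q$. Since $\vartheta^2\le1+\vartheta|\nabla f|^2$, the last integral is at most
\[
C\|\eps U\|_4^2\,Y^{1/2}(\mathcal D+\mathcal P)^{1/2}+\|\eps r\|_4^4+\mathcal P+C .
\]
Fixing $q$ close enough to $2$, we arrive at
\[
Y'+c\mathcal D\le C\mathcal P+C\big(1+\|\eps U\|_4^4+\|\eps r\|_4^4\big)(1+Y).
\]

Next, by \eqref{two},
\[
\mathcal I=-\int(f-f_0)\dv\big(\zeta^6\vartheta|\nabla f|^2\nabla f\big)\le C\mathcal I^{1/2}(\mathcal D+\mathcal P)^{1/2}.
\]
Splitting the domain according to whether $\zeta^2|\nabla f|^2\ge1/\delta$, we get $\mathcal P\le\delta\mathcal I+C_\delta$ for every $\delta>0$. Finally, $H(\varrho)^{1+2/q}\le1+\vartheta(\varrho)\varrho^4$, so Jensen's inequality gives $Y^{1+2/q}\le C(1+\mathcal I)$. Altogether,
\[
Y'+c(1+Y)^{1+2/q}\le g(\tau)(1+Y),\qquad \int_{-1/4}^0g\dd\tau\le C .
\]
The function $Z=(1+Y)\exp(-\int_{-1/4}^\tau g)$ satisfies $Z'\le-cZ^{1+2/q}$. Hence $Y(0)\le C$, whatever the value of $Y(-1/4)$. Letting $L\to\infty$ gives $\int_{\frac18B_0}|\nabla f(0)|^q\le C$. In the original variables this is the second bound in \eqref{harn}. \qed

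\section{Proof of Theorem \ref{T1}: Time-weighted estimates}

Let $(\uu,\phi)$ be a weak solution, assume (a) or (b), and put $G=|\uu|+|\nabla\mu|+|\nabla\phi|$. These two assumptions enter only through the next lemma.

\begin{lemma}\label{form}
There are $T_0\in(0,1]$ and a function $K\ge1$ on $(0,T_0)$, with $\sup_{t\le T_0}\int_{t/2}^tK<\infty$, such that for every $\delta>0$ and almost every $t$
\begin{equation}\label{K}
\|G(t)g\|^2\le\delta\|\nabla g\|^2+C_\delta K(t)\|g\|^2\qquad\forall\,g\in H^1(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
We have $\alpha|\nabla\phi|\le|\nabla\mu|+C$. By \eqref{lady}, $\|bg\|^2\le\delta\|\nabla g\|^2+C_\delta(1+\|b\|_4^4)\|g\|^2$ for any $b\in L^4$. In case (b) we take $K=1+\|\uu\|_4^4+\|\nabla\mu\|_4^4$, which is integrable by \eqref{muH1} with $s=0$.

In case (a) we take $K=t^{-1}+\|\uu\|_4^4$. Extend $g$ to $\R^2$ by an operator bounded in $L^2$ and in $H^1$. Tile the plane by squares $Q$ of side $c\sqrt t/2$. Theorem \ref{T3} gives
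\[
\int_{Q\cap\Omega}|\nabla\mu|^2g^2\le Ct^{\frac2q-1}\|g\|^2_{L^{2q/(q-2)}(Q)}\le\delta\int_Q|\nabla g|^2+\frac{C_\delta}t\int_Qg^2 .
\]
The last step is Ehrling's lemma on the unit square, rescaled. It remains to sum over $Q$.
\end{proof}

Consider the forward and backward linear operators
\[
\mathcal L_\pm\zz=\pm\big(\rho(\phi)\partial_t\zz+(\mm\cdot\nabla)\zz\big)-\dv(\nu(\phi)D\zz).
\]
We call $\zz$ \emph{regular} if $\zz\in H^1(\tau,T;L^2_\sigma)\cap L^2(\tau,T;H^2_{0,\sigma})$ for all $\tau\in(0,T)$. For regular $\ww$ and $\zz$, the continuity equation gives
\begin{equation}\label{green}
(\mathcal L_+\ww,\zz)-(\ww,\mathcal L_-\zz)=\der t(\rho(\phi)\ww,\zz).
\end{equation}

\begin{lemma}\label{lin}
There is a smooth function $\tilde\nu$ with values in $[\nu_*,\nu^*]$ such that every regular solution of $\mathbb P\mathcal L_\pm\zz=\mathbb P\bg$ on $(0,T)$, $T\le T_0$, satisfies
\begin{equation}\label{H1}
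\pm\der t\int_\Omega\tilde\nu(\phi)|D\zz|^2+c\big(\|\partial_t\zz\|^2+\|\zz\|_{H^2}^2\big)\le C\big(\|\bg\|^2+K\|\nabla\zz\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\A\zz=-\Delta\zz+\nabla P$. Testing with $\A\zz$ gives
\[
\nu_*\|\A\zz\|^2\le C\big(\|\bg\|+\|\partial_t\zz\|+\|G\nabla\zz\|\big)\|\A\zz\|+|(\nu(\phi)\nabla P,\A\zz)| .
\]
Apply Lemma \ref{press} with $K=K(t)$, and let $S^2$ be the left-hand side of its estimate. Since $\A\zz$ is orthogonal to gradients,
\[
(\nu(\phi)\nabla P,\A\zz)=(\nu(\phi)\nabla P_K,\A\zz)-\big((P-P_K)\nabla\nu(\phi),\A\zz\big).
\]
Use \eqref{K} with $g=P-P_K$, and recall that $\|\nabla P\|\le C\|\A\zz\|$. The last expression is then bounded by $(C\delta^{1/2}\|\A\zz\|+C_\delta S)\|\A\zz\|$. By Lemma \ref{press}, Young's inequality and \eqref{K} applied to $\nabla\zz$, we obtain
\begin{equation}\label{ell}
\|\A\zz\|^2\le C_2\big(\|\partial_t\zz\|^2+\|\bg\|^2+K\|\nabla\zz\|^2\big).
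\end{equation}

Let $\tilde\nu$ be a mollification of $\nu$ with $|\nu-\tilde\nu|\le\delta_1$. Then
\[
\big|\dv\big((\nu-\tilde\nu)(\phi)D\zz\big)\big|\le\delta_1|\Delta\zz|+CG|\nabla\zz| .
\]
Also $\partial_t\phi=\dv(\nabla\mu-\phi\uu)$, and this flux has zero normal trace. An integration by parts gives
\[
\Big|\int_\Omega\tilde\nu'(\phi)\partial_t\phi|D\zz|^2\Big|\le C_{\delta_1}\|G\nabla\zz\|\big(\|G\nabla\zz\|+\|\A\zz\|\big).
\]
Testing the equation with $\pm\partial_t\zz$, we therefore find
\[
\pm\der t\int_\Omega\tilde\nu(\phi)|D\zz|^2+\rho_*\|\partial_t\zz\|^2\le C\|\bg\|^2+C\delta_1^2\|\A\zz\|^2+C_{\delta_1}\|G\nabla\zz\|^2 .
\]
We first fix $\delta_1$ small in terms of $C_2$, and then $\delta$ small in \eqref{K}. With \eqref{ell}, this gives \eqref{H1}.
\end{proof}

For $T\le T_0$ and $n\ge0$, let $t_n=2^{-n}T$, $I_n=(t_{n+1},t_n)$ and
\[
[\zz]_n^2=\sup_{I_n}\|\nabla\zz\|^2+\int_{I_n}\|\partial_t\zz\|^2+\|\zz\|_{H^2}^2 .
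\]
By \eqref{lady}, $\|\nabla\zz\|_{L^4(\Omega\times I_n)}\le C[\zz]_n$. From now on, constants are independent of $T$ and $n$.

\medskip\noindent\textbf{The velocity.}
The field $\uu$ is regular and solves $\mathbb P\mathcal L_+\uu=\mathbb P(\phi\,\nabla J*\phi)$, where $\phi\,\nabla J*\phi$ is bounded. Apply Gronwall's lemma to \eqref{H1}, starting from a time in $I_{n+1}$ at which $\|\nabla\uu\|^2$ does not exceed its mean over $I_{n+1}$. The integral of $K$ over two adjacent intervals is uniformly bounded. Hence $t_n[\uu]_n^2\le C\int_{I_{n+1}}\|\nabla\uu\|^2+Ct_n^2$, and
\begin{equation}\label{usum}
\sum_{n\ge0}t_n[\uu]_n^2\le C\Big(\int_0^T\|\nabla\uu\|^2+T^2\Big).
\end{equation}
Together with Proposition \ref{known}(i), this proves \eqref{wreg}.

\medskip\noindent\textbf{The adjoint problem.}
For $\bg\in L^2(0,T;L^2_\sigma)$ there is a regular solution of $\mathbb P\mathcal L_-\zz=\bg$, $\zz(T)=\mathbf 0$, such that
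\begin{equation}\label{zsum}
\sup_{(0,T)}\|\zz\|^2+\int_0^T\|\nabla\zz\|^2+\sum_{n\ge0}t_n[\zz]_n^2\le CT\int_0^T\|\bg\|^2 .
\end{equation}
To construct it, use the Galerkin scheme with Stokes eigenfunctions. There $\zz$, $\partial_t\zz$ and $\A\zz$ are admissible test functions, so the approximations satisfy \eqref{H1}. Testing with $\zz$ and using the continuity equation bounds the first two terms by $C(\int_0^T\|\bg\|)^2$. For the sum we argue as above, backward in time. We start from a suitable time in $I_{n-1}$ if $n\ge1$, and from $T$ if $n=0$. The problem is linear, so a weak limit is the required solution.

\section{Proof of Theorem \ref{T1}: Uniqueness}

Let $(\uu_i,\phi_i)$, $i=1,2$, be weak solutions with the same datum, and let $T_0$ be suitable for both in Lemma \ref{form}. Put
\[
\ww=\uu_1-\uu_2,\qquad \Phi=\phi_1-\phi_2,\qquad \xi=\nabla\mathcal N\Phi .
\]
Then $\dv\xi=-\Phi$, $\xi\cdot\n=0$ and $\|\xi\|_{H^1}\le C\|\Phi\|$. For $T\le T_0$ define
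\[
W(T)=\sup_{0<t\le T}\frac1t\int_0^t\|\ww\|,\qquad \kappa(T)^2=T^2+\int_0^T\|\nabla\uu_1\|^2+\|\nabla\uu_2\|^2 .
\]
Both functions are finite and non-decreasing, and $\kappa(T)\to0$ as $T\to0$. We shall prove that $W\le C\kappa W$.

\medskip\noindent\textbf{The concentration.}
Test the equation for $\Phi$ with $\mathcal N\Phi$. By $(H_4)$,
\[
\frac12\der t\|\xi\|^2+\alpha\|\Phi\|^2\le(\nabla J*\Phi+\Phi\uu_1+\phi_2\ww,\xi)\le\frac\alpha2\|\Phi\|^2+C(1+\|\uu_1\|_4^4)\|\xi\|^2+\|\ww\|\|\xi\| .
\]
Since $\xi(0)=0$, Gronwall's lemma and \eqref{lady} give, for $t\le T$,
\begin{equation}\label{xi}
\sup_{(0,t)}\|\xi\|+\|\Phi\|_{L^2(\Omega\times(0,t))}+\|\xi\|_{L^4(\Omega\times(0,t))}\le C\int_0^t\|\ww\|\le CtW(T).
\end{equation}

\medskip\noindent\textbf{The duality identity.}
By the two continuity equations, $\sigma=\mm_1-\mm_2-\beta\partial_t\xi$ is solenoidal and tangent to $\partial\Omega$. As $\mathbb P$ annihilates gradients,
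\begin{equation}\label{sig}
\sigma=\mathbb P\big(\rho(\phi_1)\ww+\beta\Phi\uu_2\big).
\end{equation}
Let $\mathcal L_\pm$ be the operators associated with the first solution. Up to a gradient,
\[
\mathcal L_+\ww=-\beta\big(\Phi\,\partial_t\uu_2+(\partial_t\xi\cdot\nabla)\uu_2\big)-(\sigma\cdot\nabla)\uu_2+\dv\big((\nu(\phi_1)-\nu(\phi_2))D\uu_2\big)+\mathbf h,
\]
where $\mathbf h=\Phi\,\nabla J*\phi_1+\phi_2\nabla J*\Phi$ satisfies $\|\mathbf h\|\le C\|\Phi\|$.

Let $\zz$ solve the adjoint problem with $\bg=\ww$. The key identity is
\begin{equation}\label{null}
-\big(\Phi\,\partial_t\uu_2+(\partial_t\xi\cdot\nabla)\uu_2,\zz\big)=\big((\xi\cdot\nabla)\uu_2,\partial_t\zz\big)-\big((\xi\cdot\nabla)\zz,\partial_t\uu_2\big)-\der t\big((\xi\cdot\nabla)\uu_2,\zz\big).
\end{equation}
If $\uu_2$ is smooth in time, it follows from the product rule and
\[
\big((\xi\cdot\nabla)\partial_t\uu_2,\zz\big)=(\Phi\,\partial_t\uu_2,\zz)-\big((\xi\cdot\nabla)\zz,\partial_t\uu_2\big).
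\]
The general case follows by mollifying $\uu_2$ in time, because $\uu_2$ and $\zz$ are regular, $\Phi$ is bounded and $\xi\in H^1(\tau,T;H^1)$ for $\tau>0$.

Combining \eqref{green} and \eqref{null}, we obtain for $0<\tau<T$
\begin{equation}\label{dual}
\int_\tau^T\|\ww\|^2=\big(\rho(\phi_1)\ww+\beta(\xi\cdot\nabla)\uu_2,\zz\big)(\tau)+\int_\tau^T\big(\mathcal R_1+\mathcal R_2+(\mathbf h,\zz)\big),
\end{equation}
where
\begin{align*}
\mathcal R_1&=\beta\big((\xi\cdot\nabla)\uu_2,\partial_t\zz\big)-\beta\big((\xi\cdot\nabla)\zz,\partial_t\uu_2\big)-\big((\nu(\phi_1)-\nu(\phi_2))D\uu_2,D\zz\big),\\
\mathcal R_2&=-\big((\sigma\cdot\nabla)\uu_2,\zz\big).
\end{align*}

\medskip\noindent\textbf{Estimate of the right-hand side.}
H\"older's inequality on $\Omega\times I_n$, with exponents $4,4,2$, and \eqref{xi} give
\[
\int_{I_n}|\mathcal R_1|\le C\big(\|\xi\|_{L^4(\Omega\times I_n)}+\|\Phi\|_{L^2(\Omega\times I_n)}\big)[\uu_2]_n[\zz]_n\le CW\,t_n[\uu_2]_n[\zz]_n .
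\]
By \eqref{lady} and \eqref{usum}, $\int_{I_n}\|\uu_2\|_\infty^2\le Ct_n^{1/2}[\uu_2]_n\le C$. Hence \eqref{sig} and \eqref{xi} yield $\int_{I_n}\|\sigma\|\le Ct_nW$. By \eqref{clms},
\[
\int_{I_n}|\mathcal R_2|\le CW\,t_n[\uu_2]_n[\zz]_n .
\]
Finally, $\int_0^T|(\mathbf h,\zz)|\le CTW\|\nabla\zz\|_{L^2(\Omega\times(0,T))}$. We sum over $n$ with the Cauchy--Schwarz inequality, using \eqref{usum} and \eqref{zsum}. The result is
\begin{equation}\label{rem}
\int_0^T|\mathcal R_1|+|\mathcal R_2|+|(\mathbf h,\zz)|\le C\kappa(T)W(T)\,T^{1/2}\|\ww\|_{L^2(\Omega\times(0,T))}.
\end{equation}

We turn to the term at time $\tau$ in \eqref{dual}. Its first part tends to zero, since $\ww(\tau)\to\mathbf 0$ strongly and $\zz$ is bounded in $L^2$. For the second part, note that $\zz\in L^4(\Omega\times(0,T))$ by \eqref{zsum}. By \eqref{xi} and \eqref{usum},
\[
\frac1{|I_n|}\int_{I_n}\big|\big((\xi\cdot\nabla)\uu_2,\zz\big)\big|\le CW\,t_n^{1/2}[\uu_2]_n\|\zz\|_{L^4(\Omega\times(0,T))}\xrightarrow[n\to\infty]{}0 .
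\]
So this part vanishes along a suitable sequence $\tau_n\to0$.

\medskip\noindent\textbf{Conclusion.}
From \eqref{dual} and \eqref{rem},
\[
\frac1T\int_0^T\|\ww\|\le T^{-1/2}\|\ww\|_{L^2(\Omega\times(0,T))}\le C\kappa(T)W(T)\qquad\forall\,T\le T_0 .
\]
The right-hand side is non-decreasing in $T$, so $W(T)\le C\kappa(T)W(T)$. Thus $W(T)=0$ for small $T$. By \eqref{xi}, the two solutions agree on an initial interval.

Suppose they agree on $[0,t_*]$ with $t_*>0$. By Proposition \ref{known}(i), their translates by $t_*$ are weak solutions with a common datum satisfying (b). They therefore agree beyond $t_*$. By continuity in time, they agree everywhere. \qed

\section{Proof of Theorem \ref{T2}: Continuous dependence}

Let $(\uu^n,\phi^n)$ be the corresponding weak solutions. Their initial energies converge to $E(\uu_0,\phi_0)$. By \eqref{EI}, $\uu^n$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and $\nabla\mu^n$ is bounded in $L^2(0,T;L^2)$. The means $\overline{\phi_0^n}$ stay away from $\pm1$. We thus have the usual estimate $\|\phi^n\|_{H^1}+\|\mu^n\|_{H^1}\le C(1+\|\nabla\mu^n\|)$; see \cite[Section 4]{GGGP}. By the equations, $\partial_t\phi^n$ is bounded in $L^2(0,T;(H^1)')$ and $\partial_t\mathbb P(\rho(\phi^n)\uu^n)$ is bounded in $L^{4/3}(0,T;(H^2_{0,\sigma})')$.

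Pass to a subsequence with weak limit $(\tilde\uu,\tilde\phi,\tilde\mu)$. By the Aubin--Lions and Arzel\`a--Ascoli theorems, $\phi^n\to\tilde\phi$ in $L^2(0,T;L^2)$, and
\begin{equation}\label{cw}
\phi^n\to\tilde\phi,\qquad \mathbb P(\rho(\phi^n)\uu^n)\to\mathbb P(\rho(\tilde\phi)\tilde\uu)\qquad\text{in }C_{\rm w}([0,T];L^2).
\end{equation}
The second convergence is strong in $L^2(0,T;(H^1_{0,\sigma})')$. Pairing it with $\uu^n$ gives $\iint\rho(\phi^n)|\uu^n|^2\to\iint\rho(\tilde\phi)|\tilde\uu|^2$. Hence $\uu^n\to\tilde\uu$ in $L^2(0,T;L^2)$, and by interpolation in $L^2(0,T;L^4)$. Since $F'$ is maximal monotone, $|\tilde\phi|<1$ a.e. and $\tilde\mu=F'(\tilde\phi)-J*\tilde\phi$. We can now pass to the limit in the equations and, by lower semicontinuity, in \eqref{EI}. The limit is a weak solution, so it equals $(\uu,\phi)$ by Theorem \ref{T1}. In particular, the whole sequence converges.

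To obtain uniform convergence, let $s_n\to s$ in $[0,T]$. We use \eqref{EI} for $(\uu^n,\phi^n)$, lower semicontinuity of the dissipation, and the energy equality for $(\uu,\phi)$. They give
\[
\limsup_{n\to\infty}E(\uu^n(s_n),\phi^n(s_n))\le E(\uu(s),\phi(s)).
\]
On the other hand, $\rho$ is affine, $F-\frac\alpha2|\cdot|^2$ is convex, and convolution with $J$ is compact in $L^2(\Omega)$. Expanding the squares and using \eqref{cw}, we find
\[
E(\uu^n(s_n),\phi^n(s_n))\ge E(\uu(s),\phi(s))+\frac{\rho_*}2\|\uu^n(s_n)-\uu(s)\|^2+\frac\alpha2\|\phi^n(s_n)-\phi(s)\|^2-o(1).
\]
Thus $(\uu^n(s_n),\phi^n(s_n))\to(\uu(s),\phi(s))$ in $L^2_\sigma\times L^2$. Since $(\uu,\phi)$ is continuous, the convergence is uniform on $[0,T]$. \qed

\begin{thebibliography}{99}

\bibitem{AGG} H. Abels, H. Garcke, G. Gr\"un, \emph{Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities}, Math. Models Methods Appl. Sci. \textbf{22} (2012), 1150013.

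\bibitem{Be} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.

\bibitem{CL} K.S. Chan, K.F. Lam, \emph{Two phase micropolar fluid flow with nonlocal energies: existence theory, nonpolar limits and nonlocal-to-local convergence}, arXiv:2512.11124.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. \textbf{72} (1993), 247--286.

\bibitem{Da} R. Danchin, \emph{Global well-posedness for 2D inhomogeneous viscous flows with rough data via dynamic interpolation}, arXiv:2404.02541.

\bibitem{DGL} E. DiBenedetto, U. Gianazza, N. Liao, \emph{Two remarks on the local behavior of solutions to logarithmically singular diffusion equations and its porous-medium type approximations}, Riv. Mat. Univ. Parma \textbf{5} (2014), 139--182.

\bibitem{DGV} E. DiBenedetto, U. Gianazza, V. Vespri, \emph{Harnack's Inequality for Degenerate and Singular Parabolic Equations}, Springer, 2012.

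\bibitem{Fr} S. Frigeri, \emph{Global existence of weak solutions for a nonlocal model for two-phase flows of incompressible fluids with unmatched densities}, Math. Models Methods Appl. Sci. \textbf{26} (2016), 1955--1993.

\bibitem{FGG} S. Frigeri, C.G. Gal, M. Grasselli, \emph{On nonlocal Cahn--Hilliard--Navier--Stokes systems in two dimensions}, J. Nonlinear Sci. \textbf{26} (2016), 847--893.

\bibitem{GGG} C.G. Gal, A. Giorgini, M. Grasselli, \emph{The nonlocal Cahn--Hilliard equation with singular potential: well-posedness, regularity and strict separation property}, J. Differential Equations \textbf{263} (2017), 5253--5297.

\bibitem{GGGP} C.G. Gal, A. Giorgini, M. Grasselli, A. Poiatti, \emph{Global well-posedness and convergence to equilibrium for the Abels--Garcke--Gr\"un model with nonlocal free energy}, arXiv:2212.03512. Statements are numbered as in the arXiv version.

\bibitem{GL} G. Giacomin, J.L. Lebowitz, \emph{Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits}, J. Stat. Phys. \textbf{87} (1997), 37--61.

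\bibitem{GMT} A. Giorgini, A. Miranville, R. Temam, \emph{Uniqueness and regularity for the Navier--Stokes--Cahn--Hilliard system}, SIAM J. Math. Anal. \textbf{51} (2019), 2535--2574.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei, Z. Zhang, \emph{Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density}, arXiv:2406.19907.

\bibitem{VER} J.L. V\'azquez, J.R. Esteban, A. Rodr\'iguez, \emph{The fast diffusion equation with logarithmic nonlinearity and the evolution of conformal metrics in the plane}, Adv. Differential Equations \textbf{1} (1996), 21--50.

\end{thebibliography}
\end{document}
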